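\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Krow}{K^{\rm row}_{\theta\phi}}
\newcommand{\Kcol}{K^{\rm col}_{\theta\phi}}
\newcommand{\Qrow}{Q_{\rm row}}
\newcommand{\Qcol}{Q_{\rm col}}

\title{A Short Proof of the Spectral Gap\\ for the Binary Fixed-Margin Swap Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

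\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fu, Qin, and Wang that, whatever the feasible margins, the lazy swap chain on $m\times n$ binary matrices has spectral gap at least
\[
\binom m2^{-1}\binom n2^{-1}.
\]
This constant is optimal, and the bound settles the bipartite case of the Kannan--Tetali--Vempala conjecture.

Earlier proofs reduce the problem to three rows and then establish a sharp inequality for three-row matrices. Ours needs neither step. We estimate the inner product between a two-row heat-bath update and a two-column heat-bath update. The two updates meet in a single $2\times2$ block, and summing over the blocks gives the theorem. The estimate for one block sharpens a proposition from OpenAI's analysis of the switch chain on simple graphs. The whole argument consists of two elementary lemmas about orthogonal projections.
\end{abstract}

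\tableofcontents

\section{Introduction}

Presence--absence tables, test responses, and bipartite networks are all recorded as matrices of zeros and ones. To judge whether a pattern in such data is significant, one often compares the data with a uniformly random binary matrix having the same row and column sums \citep{besag,rao}. The swap algorithm produces such a matrix by local moves. It inspects a random $2\times2$ submatrix and, when possible, makes the exchange
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix}
\longleftrightarrow
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
We call these two patterns \emph{checkerboards}.

\citet{ktv} conjectured that polynomially many steps suffice for all feasible margins, and they treated the regular case. Rapid mixing was later established for semi-regular margins \citep{miklos}, strongly stable families \citep{amanatidis}, and P-stable families \citep{erdos}. Sharp functional inequalities were obtained in a sparse regular regime \citep{tikhomirov}.

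The conjecture for binary matrices was proved by \citet{fqw}, who found the exact worst-case spectral gap. Their proof has three stages. The swap chain is first compared with the two-row heat bath, also called Curveball \citep{verhelst,strona}; an earlier comparison of these chains is due to \citet{carstens}. The method of \citet{caputo} then reduces the heat bath to three rows. Finally, a sharp three-row inequality is proved with Johnson harmonics and a coupling of log-concave count distributions. \citet{openai} extended rapid mixing to simple graphs and gave a shorter proof of the three-row inequality, the simplest that we know of in the literature. That proof keeps the count distributions and their coupling. It replaces the harmonics by the spectral decomposition of a transposition Laplacian, and joins the two parts by conditional variance and duality.

This paper proves the theorem of \citet{fqw}, with the same constant, without looking at triples of rows. Let $\Qrow$ and $\Qcol$ be the Laplacians of the heat baths that resample each pair of rows, respectively each pair of columns, at rate one. The earlier proofs expand $\norm{\Qrow f}^2$, in which overlapping row pairs force one to study three-row matrices. We expand the mixed product instead, and show that
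\begin{equation}\label{eq:key}
\ip{\Qrow f}{\Qcol f}\ge\ip f{Hf},
\qquad H=\tfrac12(\Qrow+\Qcol).
\end{equation}
The left side is at most $\norm{Hf}^2$, so every positive eigenvalue of $H$ is at least $1$. The theorem follows because the Dirichlet form of the swaps dominates that of $H$.

The mixed product is easier because all its terms have the same shape: a row pair and a column pair, meeting in one $2\times2$ block. Lemma~\ref{lem:cross} bounds each term below by the energy of the swap on that block, minus an explicit error. Lemma~\ref{lem:comparison} shows that the swap energy pays for all the errors and still leaves $\ip f{Hf}$. No coupling, log-concavity, harmonic decomposition, or local-to-global reduction is used.

The closest earlier argument is in Sections~5 and~6 of \citet{openai}. For simple graphs, updates at disjoint vertex pairs need not commute, and those sections show that their total interaction is nevertheless nonnegative. The spectral gap there still comes from the three-row inequality. Our Lemma~\ref{lem:cross} is adapted from their proposition on disjoint pairs. The conditioning, the case distinction, and the plan of charging the errors to the swap energy are taken from that work. What is new is a smaller error term, the sharp bound on its sum in Lemma~\ref{lem:comparison}, and the observation that row--column interactions then give the entire gap. Remark~\ref{rem:openai} makes the difference precise. Deducing a gap from $\norm{Hf}^2\ge\ip f{Hf}$ is standard \citep{caputo}, as is the antisymmetrization of an eigenfunction used in Lemma~\ref{lem:comparison}.

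\paragraph{Statement of AI use:} The argument and the text were produced by an AI model, Claude. The proofs have not been formalized.

\section{Main Result}

Let $m,n\ge2$. Let $\Omega=\Omega(r,c)$ be the set of matrices in $\{0,1\}^{m\times n}$ with row sums $r_1,\dots,r_m$ and column sums $c_1,\dots,c_n$. We suppose that the margins are feasible, meaning that $\Omega\ne\varnothing$, and write $\pi$ for the uniform measure on $\Omega$. Functions are real-valued, with $\ip fg=\E_\pi[fg]$ and $\norm f^2=\ip ff$.

Throughout, $\theta$ denotes an unordered pair of distinct rows and $\phi$ an unordered pair of distinct columns. Let $C_{\theta\phi}\subseteq\Omega$ be the event that the block $\theta\times\phi$ is a checkerboard. Let $\sigma_{\theta\phi}:\Omega\to\Omega$ swap this block on $C_{\theta\phi}$ and fix all other matrices. Since $\sigma_{\theta\phi}$ is an involution,
\[
D_{\theta\phi}f=\tfrac12\left(f-f\circ\sigma_{\theta\phi}\right)
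\]
defines an orthogonal projection.

One step of the lazy swap chain draws $(\theta,\phi)$ uniformly and applies $\sigma_{\theta\phi}$ with probability $1/2$. Its transition matrix is therefore
\begin{equation}\label{eq:P}
P_{\rm sw}=\Id-\binom m2^{-1}\binom n2^{-1}\sum_{\theta,\phi}D_{\theta\phi}.
\end{equation}
Its spectral gap is $\gamma_{\rm sw}=1-\lambda_2(P_{\rm sw})$, taken to be $1$ when $|\Omega|=1$. For $0<\varepsilon<1$, let $t_{\rm mix}(\varepsilon)$ be its worst-case total-variation mixing time.

We recall the classical connectivity result of \citet{ryser}, with its usual proof.

\begin{proposition}[Connectivity]\label{prop:connectivity}
Any two matrices in $\Omega$ are joined by a sequence of swaps.
\end{proposition}

\begin{proof}
Order the columns so that $c_1\ge\dots\ge c_n$. Suppose that $X_{1u}=0$ and $X_{1v}=1$ with $u<v$. Since $c_u\ge c_v$, some row $i$ has $X_{iu}=1$ and $X_{iv}=0$, so a swap moves a one of the first row to the left. Hence every matrix is joined to one whose first row is $(1,\dots,1,0,\dots,0)$. Delete this row and use induction on the number of rows.
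\end{proof}

\begin{theorem}[Main theorem; \citealp{fqw}]\label{thm:main}
For all $m,n\ge2$ and all feasible margins,
\[
\gamma_{\rm sw}\ge\binom m2^{-1}\binom n2^{-1},
\]
and
\[
t_{\rm mix}(\varepsilon)
\le\binom m2\binom n2\left(\log|\Omega|+\log\varepsilon^{-1}\right)
\le\binom m2\binom n2\left(mn\log2+\log\varepsilon^{-1}\right).
\]
\end{theorem}

\begin{remark}[Sharpness]
As \citet{fqw} observe, the gap bound is attained by $r=(1,1,0,\dots,0)$ and $c=(1,1,0,\dots,0)$. For these margins exactly one projection in \eqref{eq:P} is nonzero.
\end{remark}

Since the constant is unchanged, we also recover their special case of the Mihail--Vazirani conjecture \citep{mihail}.

\begin{corollary}[Edge expansion; \citealp{fqw}]\label{cor:MV}
In the graph of the polytope $\operatorname{conv}\Omega$, every set $S$ of at most half the vertices is joined to its complement by at least $|S|$ edges.
\end{corollary}

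\section{Comparison to Row and Column Heat-bath Chains}

\subsection{The two heat-bath chains}

A \emph{$\theta$-fiber} is a class of matrices in $\Omega$ that agree outside the rows $\theta$. A \emph{$\phi$-fiber} is a class of matrices that agree outside the columns $\phi$. Let $E_\theta$ and $E_\phi$ be the operators that average over these fibers, and put
\[
R_\theta=\Id-E_\theta,\qquad
R_\phi=\Id-E_\phi,\qquad
\Qrow=\sum_\theta R_\theta,\qquad
\Qcol=\sum_\phi R_\phi.
\]
The operators $R_\theta$ and $R_\phi$ are orthogonal projections. The map $\sigma_{\theta\phi}$ preserves every $\theta$-fiber and every $\phi$-fiber, so
\begin{equation}\label{eq:DR}
D_{\theta\phi}R_\theta=D_{\theta\phi}R_\phi=D_{\theta\phi}.
\end{equation}

Two more projections will measure the errors. Let $\Krow$ be the orthogonal projection onto the span of the indicators $\1_{F\cap C_{\theta\phi}}$, where $F$ ranges over the $\theta$-fibers. Thus $\Krow$ averages a function over the checkerboard states of each $\theta$-fiber and sets it to zero elsewhere. Define $\Kcol$ in the same way with $\phi$-fibers.

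\subsection{Comparison with a remainder}

Without the terms involving $K$, the next lemma is the known comparison between swaps and the heat bath. We show that these terms can be subtracted at no cost.

\begin{lemma}[Comparison with a remainder]\label{lem:comparison}
For every function $f$,
\begin{align}
\sum_\phi\left(\norm{D_{\theta\phi}f}^2-\norm{\Krow R_\theta f}^2\right)&\ge\norm{R_\theta f}^2
\qquad\text{for each }\theta,\label{eq:row}\\
\sum_\theta\left(\norm{D_{\theta\phi}f}^2-\norm{\Kcol R_\phi f}^2\right)&\ge\norm{R_\phi f}^2
\qquad\text{for each }\phi.\label{eq:col}
\end{align}
\end{lemma}

\begin{proof}
By symmetry between rows and columns, it suffices to prove \eqref{eq:row}. Its operators act separately on each $\theta$-fiber. We may therefore work on one fiber, with its uniform measure, and average afterwards.

Write $\theta=\{a,b\}$. The sums $X_{aj}+X_{bj}$ are constant on the fiber. Call column $j$ \emph{free} if this sum is $1$, and number the free columns $1,\dots,t$. Reading row $a$ on these columns identifies the fiber with the set of all $x\in\{0,1\}^t$ having a prescribed number of ones.

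If $\phi$ contains a column that is not free, then $C_{\theta\phi}$ misses the fiber, and $\phi$ contributes zero. If $\phi=\{u,v\}$ consists of free columns, then $\sigma_{\theta\phi}$ acts as the transposition $\tau_{uv}$ of coordinates $u$ and $v$. Moreover, $\Krow$ acts as the orthogonal projection $K_{uv}$ onto the multiples of the indicator of
\[
C_{uv}=\{x:x_u\ne x_v\}.
\]
Write $D_{uv}$ for $D_{\theta\phi}$, and set
\[
A=\sum_{1\le u<v\le t}(D_{uv}-K_{uv}).
\]
By \eqref{eq:DR}, the left side of \eqref{eq:row} is $\ip{R_\theta f}{AR_\theta f}$, and $R_\theta f$ has mean zero on the fiber.

The operator $A$ is self-adjoint and commutes with all permutations of the coordinates. These act transitively on the fiber, so $A$ preserves the constants, and hence also the mean-zero functions. It remains to show that $\lambda\ge1$ whenever $Ag=\lambda g$ for a nonzero mean-zero function $g$.

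Such a $g$ is not constant, so some transposition changes it, say $\tau_{12}$. Then $h=g-g\circ\tau_{12}$ satisfies
\[
h\ne0,\qquad Ah=\lambda h,\qquad h\circ\tau_{12}=-h.
\]
In particular, $h$ vanishes where $x_1=x_2$, and $h$ is orthogonal to every $\tau_{12}$-invariant function. We examine the terms of
\[
\lambda\norm h^2=\sum_{u<v}\left(\norm{D_{uv}h}^2-\norm{K_{uv}h}^2\right).
\]

If $\{u,v\}$ is equal to $\{1,2\}$ or disjoint from it, then $C_{uv}$ is $\tau_{12}$-invariant, so $K_{uv}h=0$. These terms are nonnegative, and the term for $\{1,2\}$ equals $\norm h^2$.

Otherwise, exactly one of $u,v$ lies in $\{1,2\}$. For $x\in C_{uv}$, the map $\tau_{uv}$ then flips exactly one of $x_1,x_2$, so at least one of $h(x)$ and $h(\tau_{uv}x)$ is zero. Hence the function
\[
h^+=\tfrac12\left(h+h\circ\tau_{uv}\right)\1_{C_{uv}}
\]
satisfies $|h^+|=|D_{uv}h|$ everywhere, both sides being zero off $C_{uv}$. Since $C_{uv}$ is $\tau_{uv}$-invariant, $h$ and $h^+$ have the same inner product with $\1_{C_{uv}}$. Therefore
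\[
\norm{K_{uv}h}=\norm{K_{uv}h^+}\le\norm{h^+}=\norm{D_{uv}h},
\]
and these terms are nonnegative too. Thus $\lambda\norm h^2\ge\norm h^2$.
\end{proof}

\section{Analysis of a Row Pair and a Column Pair}

We now bound a single term of $\ip{\Qrow f}{\Qcol f}$, adapting Section~5 of \citet{openai}.

\begin{lemma}[Row--column inequality]\label{lem:cross}
For all $\theta$, $\phi$ and every function $f$,
\[
2\ip{R_\theta f}{R_\phi f}
\ge2\norm{D_{\theta\phi}f}^2-\norm{\Krow R_\theta f}^2-\norm{\Kcol R_\phi f}^2.
\]
\end{lemma}

\begin{proof}
List the rows $\theta$ and the columns $\phi$ first, and write
\[
X=\begin{pmatrix}Z&U\\V&Y\end{pmatrix},
\]
where $Z$ is the $2\times2$ block. The other blocks may be empty. Each level set of $Y$ is a union of $\theta$-fibers and also a union of $\phi$-fibers, so all operators in the statement act separately on these level sets. We may therefore fix $Y$ and use the conditional uniform measure for the rest of the proof. Then
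\[
E_\theta=\E[\,\cdot\mid V],\qquad E_\phi=\E[\,\cdot\mid U].
\]

The column sums of $U$ are now fixed, and hence so is the number $s$ of ones in $Z$. The vector $\rho$ of row sums of $Z$ is a function of $U$, and the vector $\kappa$ of column sums of $Z$ is a function of $V$. Take any possible value of $U$ and any possible value of $V$. They satisfy the margin constraints outside $\theta$ and $\phi$, and the remaining constraints say exactly that $Z$ has margins $\rho(U)$ and $\kappa(V)$. The joint law is therefore
\begin{equation}\label{eq:law}
\Pr(U,V)\ \propto\ N\bigl(\rho(U),\kappa(V)\bigr),
\end{equation}
where $N(\rho,\kappa)$ counts the binary $2\times2$ matrices with margins $\rho$ and $\kappa$.

By orthogonal projection, write
\[
f=\alpha(U)+\beta(V)+g,
\]
where $g$ is orthogonal to all functions of $U$ and to all functions of $V$. Then
\[
R_\theta f=R_\theta\alpha+g,\qquad R_\phi f=R_\phi\beta+g.
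\]
Both $R_\theta\alpha=\alpha-\E[\alpha\mid V]$ and $R_\phi\beta=\beta-\E[\beta\mid U]$ are orthogonal to $g$. Also $D_{\theta\phi}f=D_{\theta\phi}g$, since the swap changes neither $U$ nor $V$. Hence
\begin{equation}\label{eq:split}
\ip{R_\theta f}{R_\phi f}
=\norm g^2+\ip{R_\theta\alpha}{R_\phi\beta}
\ge\norm{D_{\theta\phi}f}^2+\ip{R_\theta\alpha}{R_\phi\beta}.
\end{equation}
It remains to estimate the last term.

\smallskip
\emph{Case $s\ne2$.} If $s$ is $0$ or $4$, then $Z$ is fixed. If $s$ is $1$ or $3$, then $Z$ has one exceptional entry, whose row is specified by $\rho$ and whose column is specified by $\kappa$. In either situation $N$ is identically $1$ in \eqref{eq:law}, so $U$ and $V$ are independent. Thus
\[
\ip{R_\theta\alpha}{R_\phi\beta}=\ip{\alpha-\E\alpha}{\beta-\E\beta}=0,
\]
and \eqref{eq:split} gives the claim.

\smallskip
\emph{Case $s=2$.} By \eqref{eq:law}, $\E[\alpha\mid V]$ depends only on $\kappa$, and $\E[\beta\mid U]$ depends only on $\rho$. The same formula shows that $U$ and $V$ are independent given $(\rho,\kappa)$. Consequently $R_\theta\alpha$ and $R_\phi\beta$ are independent given $(\rho,\kappa)$, and
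\begin{equation}\label{eq:levels}
\ip{R_\theta\alpha}{R_\phi\beta}
=\sum_G\Pr(G)\,\E[R_\theta\alpha\mid G]\,\E[R_\phi\beta\mid G],
\end{equation}
where $G$ ranges over the nonempty level sets of $(\rho,\kappa)$. These are of three kinds.
\begin{itemize}
\item Both ones of $Z$ lie in a specified column. This event is determined by $\kappa$, hence by $V$, so $\E[R_\theta\alpha\mid G]=0$.
\item Both ones of $Z$ lie in a specified row. This event is determined by $U$, so $\E[R_\phi\beta\mid G]=0$.
\item The block $Z$ is a checkerboard. Call this event $C$.
\end{itemize}
Only $C$ contributes to \eqref{eq:levels}. If $C$ is empty, we are done. Otherwise put $e=\1_C/\norm{\1_C}$. The list shows that $1-\1_C$ is a function of $U$ plus a function of $V$, so $\ip ge=0$. Therefore
\[
2\ip{R_\theta\alpha}{R_\phi\beta}
=2\ip{R_\theta\alpha}e\ip{R_\phi\beta}e
=2\ip{R_\theta f}e\ip{R_\phi f}e
\ge-\ip{R_\theta f}e^2-\ip{R_\phi f}e^2.
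\]
The unit vector $e$ lies in the range of $\Krow$ and in the range of $\Kcol$. Hence
\[
\ip{R_\theta f}e^2\le\norm{\Krow R_\theta f}^2,
\qquad
\ip{R_\phi f}e^2\le\norm{\Kcol R_\phi f}^2.
\]
Substituting into \eqref{eq:split} completes the proof.
\end{proof}

\begin{remark}[The size of the error term]\label{rem:openai}
On each fiber, the error term of \citet{openai} is the squared projection onto the centered indicator $\1_C-p$, where $p$ is the probability of a checkerboard in that fiber. Ours uses $\1_C$ itself. For mean-zero functions and $0<p<1$, this multiplies the error by $1-p$.

The factor is essential. On a fiber of strings of length $t\ge3$ with a single one, a mean-zero function $h$ has swap energy $\sum_{u<v}\norm{D_{uv}h}^2=\frac t2\norm h^2$, and the centered errors use all of it. Here $p=2/t$, so our errors sum to $(\frac t2-1)\norm h^2$ and leave exactly $\norm h^2$.
\end{remark}

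\section{Proofs of the Main Theorem and Corollary~\ref{cor:MV}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|\Omega|\ge2$. Recall that $H=\frac12(\Qrow+\Qcol)$, which is positive semidefinite. Sum Lemma~\ref{lem:cross} over all $(\theta,\phi)$ and apply \eqref{eq:row} and \eqref{eq:col}. This gives
\[
2\ip{\Qrow f}{\Qcol f}
\ge\sum_\theta\norm{R_\theta f}^2+\sum_\phi\norm{R_\phi f}^2
=2\ip f{Hf},
\]
which is \eqref{eq:key}. It follows that
\[
\norm{Hf}^2
=\ip{\Qrow f}{\Qcol f}+\tfrac14\norm{\Qrow f-\Qcol f}^2
\ge\ip f{Hf},
\]
so every positive eigenvalue of $H$ is at least $1$.

If $Hf=0$, then every $R_\theta f$ vanishes. By \eqref{eq:DR}, $f$ is then invariant under all swaps, so it is constant by Proposition~\ref{prop:connectivity}. Hence $\ip f{Hf}\ge\Var_\pi(f)$ for every $f$.

Dropping the terms involving $K$ in Lemma~\ref{lem:comparison} shows that $\sum_{\theta,\phi}\norm{D_{\theta\phi}f}^2$ is at least $\ip f{\Qrow f}$ and at least $\ip f{\Qcol f}$. Therefore
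\begin{equation}\label{eq:poincare}
\sum_{\theta,\phi}\norm{D_{\theta\phi}f}^2\ge\ip f{Hf}\ge\Var_\pi(f).
\end{equation}
By \eqref{eq:P}, this says that $\gamma_{\rm sw}\ge\binom m2^{-1}\binom n2^{-1}$.

For the mixing time we use Theorem~12.4 of \citet{levin}. It states that an irreducible reversible finite chain with absolute spectral gap $\gamma_*$ and smallest stationary probability $\pi_{\min}$ satisfies
\[
t_{\rm mix}(\varepsilon)\le\gamma_*^{-1}\log\frac1{\varepsilon\pi_{\min}}.
\]
Our chain is lazy, so its eigenvalues are nonnegative and $\gamma_*=\gamma_{\rm sw}$. Finally, $\pi_{\min}^{-1}=|\Omega|\le2^{mn}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MV}]
We follow the deduction of \citet{fqw}. The vertices of $\operatorname{conv}\Omega$ are the elements of $\Omega$, since these are vertices of the unit cube. Suppose that two of them differ by a swap. Fixing the entries outside the swapped block at their common values defines a face with exactly these two vertices. Thus every swap is an edge of the polytope.

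Let $b$ be the number of swap edges between $S$ and its complement. Taking $f=\1_S$ in \eqref{eq:poincare} gives
\[
\frac b{2|\Omega|}
\ge\frac{|S|}{|\Omega|}\left(1-\frac{|S|}{|\Omega|}\right)
\ge\frac{|S|}{2|\Omega|},
\]
so $b\ge|S|$.
\end{proof}

\begin{remark}[The Curveball chain]
Suppose that $\Qrow f=\lambda f$ with $\lambda>0$ and $\norm f=1$. Then \eqref{eq:key} reads $(2\lambda-1)\ip f{\Qcol f}\ge\lambda$, so $\lambda>1/2$. The two-row heat-bath chain therefore has spectral gap at least $\frac12\binom m2^{-1}$. For this auxiliary chain the three-row method of \citet{fqw} gives the better bound $\binom m2^{-1}$, which Theorem~\ref{thm:main} does not require.
\end{remark}

\end{document}
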